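\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Len}{Len}
\DeclareMathOperator{\avg}{avg}

\begin{document}

\title{A short proof of the completion theorems for\\
Sobolev--type metrics in the space of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Let $M$ be the manifold of smooth immersed closed curves in $\R^n$,
  $n\ge2$. Mennucci, Yezzi and Sundaramoorthi proved that, for their
  Sobolev--type metric $H^2$, the elastic energy is locally Lipschitz
  on $M$, and that the non-constant curves in the completion of $M$ are
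  those with square integrable curvature.

  We derive this theorem from the chain rule and a first exit time.
  The proof needs no variation formula, no Gronwall lemma and no
  compactness theorem, and it gives explicit constants and strong
  convergence.

  We also give a short proof that the curves in the $H^1$ completion
  are the rectifiable ones, valid for all $n\ge 2$.
\end{abstract}

\section{Introduction}

Let $S^1=\R/\Z$, and let $M$ be the set of smooth immersions
$c:S^1\to\R^n$, where $n\ge2$. A tangent vector to $M$ at $c$ is a
vector field $h:S^1\to\R^n$, which we think of as a \emph{deformation}
of $c$. A norm on deformations assigns a length to each path in $M$,
and hence a distance to each pair of curves. A Cauchy sequence of
smooth curves need not have a smooth limit, and the question is which
limits can occur.

\subsection{Sobolev--type Riemannian metrics}

For an immersed curve $g$ we write
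\[
  v=|g'|,\qquad D_s=\frac1v\,\partial_\theta,\qquad \ud s=v\ud\theta,
  \qquad L=\len(g)=\int\ud s,\qquad \avg(f)=\frac1L\int f\ud s .
\]
Primes are derivatives in $\theta\in S^1$, and integrals without limits
are over $S^1$. The following metrics are those of \cite{MYS}.

\begin{Definition}
  Fix $\lambda>0$. For $j=1,2$, the $H^j$ metric at $g$ is
  \[
    \|h\|_{j,g}^2=\avg(|h|^2)+\lambda\,[h]_{j,g}^2,
    \qquad\text{where}\qquad
    [h]_{j,g}^2=L^{2j-1}\int|D_s^jh|^2\ud s .
  \]
  The \emph{elastic energy} of $g$ is $E(g)=\int|D_s^2g|^2\ud s$.
\end{Definition}

The main theorem of \cite{MYS} describes the completion of $M$ for
$j=2$; it is Theorem~\ref{thm:H2} below. Their results for $j=1$ are
contained in Theorem~\ref{thm:H1}. We prove both from the definitions,
using only standard facts about Sobolev functions of one variable.

The idea for $j=2$ is as follows. Given a curve $c$ of constant speed,
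we measure each of the first two derivatives of a perturbation
\emph{relative to the same derivative of $c$}. Let $U$ be the set of
curves whose relative error is at most $1/2$. The chain rule shows that
a path from $c$ must have length at least $\sqrt\lambda\len(c)/18$ in
order to leave $U$. This bound does not depend on the curvature of
$c$. So a Cauchy sequence that does not shrink to a point is eventually
trapped in a single set $U$, where the metric is comparable to the
ordinary Sobolev norm.

\subsection{Previous work}

Mennucci, Yezzi and Sundaramoorthi \cite{MYS} treat $j=2$ by
differentiating $E$ along a path. They commute the time derivative with
$D_s$, estimate the resulting terms, and apply Gronwall's lemma. They
then identify limits by compactness, and prove the converse through a
series of Fourier estimates. For $j=1$ they approximate planar curves
by means of angle functions. This uses a projection, taken from
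\cite{YM}, onto the manifold of angle functions of closed curves, and
a separate argument for curves contained in a line.

Bruveris, Michor and Mumford \cite{BMM}, Bauer and Harms \cite{BH} and
Bruveris \cite{B15} established completeness for metrics with constant
coefficients of every integer order $j\ge2$. Their approach is the closest
to ours: it shows that the metric is uniformly equivalent to the
ordinary Sobolev norm on metric balls. In \cite{BMM,B15} this
equivalence is reached by computing the variations of the speed, of the
curvature and of their derivatives, and bounding them in turn with
Gronwall's lemma. The approach was extended to length-weighted metrics
\cite{BMA}, manifold-valued curves \cite{BMaM}, fractional orders
\cite{BHM} and surfaces \cite{BMW}. These works go well beyond the
theorem considered here. For open curves and the square root velocity
metric, which has order one, the completion consists of the absolutely
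continuous curves; see \cite{B16}.

\smallskip

We borrow the comparison with the ordinary norm from \cite{BMM,BH,B15},
and angle functions and approximation along straight segments from
\cite{MYS} (see also \cite[Lemma~4.2]{B15}). Inequality \eqref{eq:P}
is a weak form of the Poincar\'e inequality in \cite{MYS}. The exit
time argument is the textbook one which shows that a Riemannian distance
induces the manifold topology \cite[VII, Prop.~6.1]{Lang}.

What we add is the choice of the neighbourhood $U$, which lets that
local argument replace the variation formulas and Gronwall's lemma. For
$j=1$, we close up a curve by subtracting the mean of its velocity,
which removes both the projection and the special case.

\section{Spaces of curves}

We write $\|\cdot\|_{L^p}$ for Lebesgue norms with respect to
$\ud\theta$, and $W^{k,p}$ for the usual Sobolev spaces of maps
$S^1\to\R^n$. The symbol $H^j$ is kept for the metrics.

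\begin{Definition}[geometric distance]
  A \emph{path} is a piecewise smooth family $C(t)\in M$, $t\in[0,1]$.
  Its length is
  \[ \Len_j(C)=\int_0^1\|\partial_tC\|_{j,C(t)}\ud t . \]
  The distance $d_j(c_0,c_1)\in[0,\infty]$ is the infimum of the
  lengths of the paths from $c_0$ to $c_1\circ\phi$, where $\phi$
  ranges over $\mathrm{Diff}(S^1)$.
\end{Definition}

Composing all the curves of a path with one diffeomorphism does not
change its length. Thus $d_j$, like $\len$ and $E$, does not depend on
parametrizations.\footnote{One may use only orientation preserving
diffeomorphisms throughout. Also, smooth paths give the same distance as
piecewise smooth ones, by a change of the time variable.}

Limits of Cauchy sequences are understood up to reparametrization, as
in \cite{MYS}. To make this precise we use the Fr\'echet distance
$d_f(c_0,c_1)=\inf_\phi\|c_1\circ\phi-c_0\|_{L^\infty}$, and regard
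continuous curves with $d_f=0$ as parametrizations of the same curve.

\begin{Definition}
  A curve \emph{lies in the $H^j$ completion} if it is the $d_f$-limit
  of a $d_j$-Cauchy sequence in $M$.

  A non-constant curve $c$ is \emph{$H^j$-approximable} if there is a
  $d_j$-Cauchy sequence $c_k\in M$ that converges uniformly to $c$, and
  $c_k$ can be joined to $c$ by a homotopy whose length $\Len_j$ tends to
  zero.\footnote{The curves of these homotopies are not smooth. In our
  proofs they are Lipschitz for $j=1$ and $W^{2,2}$ for $j=2$, with
  speed bounded away from zero, so the formula for $\Len_j$ makes sense.}

  A non-constant rectifiable curve \emph{has square integrable
  curvature} if its constant speed parametrization is in $W^{2,2}$.
\end{Definition}

Every immersion in $W^{2,2}$ has square integrable curvature. Indeed its
unit tangent is in $W^{1,2}$, and arc length is a $C^1$ change of
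parameter.

\section{Sobolev--type $H^j$ metrics}

\subsection{Estimates, and the $H^1$ completion}

An absolutely continuous $f$ on $S^1$ satisfies
$|f(\theta)-f(\eta)|\le\|f'\|_{L^1}$. Averaging in $\eta$ gives
\begin{equation}\label{eq:P}
  \|f-\avg(f)\|_{L^\infty}\le\|f'\|_{L^1}=\int|D_sf|\ud s .
\end{equation}
The field $f=D_sh$ has zero average. So \eqref{eq:P} and the
Cauchy--Schwarz inequality give
\begin{equation}\label{eq:sup}
  \|D_sh\|_{L^\infty}\le[h]_{2,g}/L .
\end{equation}
It follows that $\|h'\|_{L^1}=\int|D_sh|\ud s\le[h]_{j,g}$ for $j=2$,
and for $j=1$ this is Cauchy--Schwarz. Using \eqref{eq:P} once more, we
get for $j=1,2$
\begin{equation}\label{eq:W11}
  \|h\|_{L^\infty}+\|h'\|_{L^1}\le a\,\|h\|_{j,g},
  \qquad a=1+2/\sqrt\lambda .
\end{equation}
In particular $d_f\le a\,d_j$.

\begin{Lemma}\label{lem:chain}
  Every $d_j$-Cauchy sequence in $M$ has a $d_f$-limit $c$. After
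  passing to a subsequence $(c_k)$ and choosing parametrizations,
  $c_k$ is joined to $c_{k+1}$ by a path $C_k$ with
  $\Len_j(C_k)<2^{-k}$, and $c_k\to c$ uniformly and in $W^{1,1}$.
\end{Lemma}

\begin{proof}
  Take a subsequence with $d_j(c_k,c_{k+1})<2^{-k}$. Choose the paths
  $C_k$ one after another, each time replacing $c_{k+1}$ by the
  endpoint of $C_k$. Integrating \eqref{eq:W11} along $C_k$ shows that
  $(c_k)$ is Cauchy in $L^\infty$ and in $W^{1,1}$. Since
  $d_f\le a\,d_j$, the whole original sequence has the same
  $d_f$-limit.
\end{proof}

\begin{Theorem}[Completion with respect to $H^1$]\label{thm:H1}
  A curve lies in the $H^1$ completion if and only if it is
  rectifiable. Every non-constant rectifiable curve is
  $H^1$-approximable.
\end{Theorem}

\begin{proof}
  Limits are rectifiable by Lemma~\ref{lem:chain}. A constant curve $x$
  is the limit of $x+\gamma/k$ for any $\gamma\in M$. This sequence is
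  Cauchy because $\|h\|_{1,g}$ is unchanged when $g$ is translated or
  dilated.

  Now let $c$ be Lipschitz, with $|c'|=\ell>0$ almost everywhere.
  Spherical coordinates give a smooth $1$-Lipschitz map $u$ from
  $\R^{n-1}$ onto the unit sphere, with a bounded Borel right inverse.
  (For $n=2$, $u=(\cos,\sin)$.) So $c'=\ell\,u(\tau)$ for some
  $\tau\in L^\infty(S^1,\R^{n-1})$. For bounded $\sigma$ with
  $\|\sigma-\tau\|_{L^2}\le1/2$, define the closed curve
  \[
    \Phi_\sigma(\theta)=c(0)+\ell\int_0^\theta
    \big(u(\sigma(\eta))-m_\sigma\big)\ud\eta,
    \qquad m_\sigma=\int u(\sigma)\ud\theta .
  \]
  Since $c$ is closed, $m_\tau=0$. Hence $\Phi_\tau=c$ and
  $|m_\sigma|\le1/2$. So the speed of $\Phi_\sigma$ lies in
  $[\ell/2,3\ell/2]$, and $\Phi_\sigma\in M$ when $\sigma$ is smooth.

  Along a segment $\sigma_t=(1-t)\sigma_0+t\sigma_1$ of such maps, the
  deformation $h=\partial_t\Phi_{\sigma_t}$ satisfies $h(0)=0$ and
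  $h'=\ell\,(w-\int w\ud\theta)$, where
  $w=Du(\sigma_t)(\sigma_1-\sigma_0)$. Therefore, with
  $g=\Phi_{\sigma_t}$,
  \[
    \|h\|_{L^\infty}\le\|h'\|_{L^2}\le\ell\,\|\sigma_1-\sigma_0\|_{L^2},
    \qquad
    [h]_{1,g}^2=\int\frac Lv\,|h'|^2\ud\theta\le3\,\|h'\|_{L^2}^2 .
  \]
  Thus the length of this homotopy, and the uniform distance between its
  endpoints, are at most
  $\ell\sqrt{1+3\lambda}\,\|\sigma_1-\sigma_0\|_{L^2}$. Take smooth
  periodic $\sigma_k\to\tau$ in $L^2$ and put $c_k=\Phi_{\sigma_k}$.
  The bound, applied to the pairs $(\sigma_k,\sigma_i)$ and
  $(\sigma_k,\tau)$, shows that $c$ is approximable.
\end{proof}

\subsection{The completion of $M$ for the $H^2$ distance}

We now come to the main theorem. From here on $d=d_2$, $\Len=\Len_2$
and $[h]_g=[h]_{2,g}$.

\begin{Theorem}[Completion with respect to $H^2$]\label{thm:H2}
  \leavevmode
  \begin{enumerate}
  \item[(i)] $E$ is locally Lipschitz on $(M,d)$. More precisely, let
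    $c\in M$ have length $\ell$. On the open ball with centre $c$ and
    radius $\sqrt\lambda\,\ell/72$, the functions $\log E$ and $E$ have
    Lipschitz constants at most
    \[
      \frac{144}{\sqrt\lambda\,\ell}\qquad\text{and}\qquad
      \frac{400\,E(c)}{\sqrt\lambda\,\ell}.
    \]
  \item[(ii)] Every non-constant curve in the $H^2$ completion has
    square integrable curvature. In fact any Cauchy sequence that
    defines it has a subsequence which, suitably parametrized,
    converges strongly in $W^{2,2}$ to an immersion.
  \item[(iii)] Conversely, every non-constant curve with square
    integrable curvature is $H^2$-approximable.
  \end{enumerate}
\end{Theorem}

All three statements come from one lemma. Let $c\in W^{2,2}$ have
constant speed $\ell>0$. Since $c'$ has zero average, \eqref{eq:P} gives
$\ell\le\|c''\|_{L^2}$. Define a seminorm and a set by
\[
  p_c(h)=\max\left\{\frac{\|h'\|_{L^\infty}}{\ell},\
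    \frac{\|h''\|_{L^2}}{\|c''\|_{L^2}}\right\},
  \qquad
  U_c=\big\{g\in W^{2,2}:\ p_c(g-c)\le\tfrac12\big\}.
\]
The set $U_c$ is a closed convex neighbourhood of $c$ in $W^{2,2}$, and
it consists of immersions.

\begin{Lemma}\label{lem:key}
  For all $g\in U_c$ and $h\in W^{2,2}$,
  \begin{equation}\label{eq:compare}
    \frac{\ell}{9}\,p_c(h)\le[h]_g\le24\,\|c''\|_{L^2}\,p_c(h).
  \end{equation}
  If $c$ is smooth, then every path $C$ that starts at $c$ and has
  $\Len(C)<r_c:=\sqrt\lambda\,\ell/18$ stays in $U_c$, and
  \begin{equation}\label{eq:trap}
    p_c\big(C(t_1)-C(t_0)\big)\le\frac{\Len(C|_{[t_0,t_1]})}{2r_c}
    \qquad(t_0\le t_1).
  \end{equation}
\end{Lemma}

\begin{proof}
  The speed $v$ and the length $L$ of $g$ both lie in
  $[\ell/2,3\ell/2]$, and
  $\|v'\|_{L^2}\le\|g''\|_{L^2}\le\frac32\|c''\|_{L^2}$. The chain rule
  reads
  \begin{equation}\label{eq:chain}
    h'=v\,D_sh,\qquad h''=v^2D_s^2h+v'\,D_sh .
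  \end{equation}
  Since $[h]_g^2=\int(L/v)^3\,|v^2D_s^2h|^2\ud\theta$, the numbers
  $[h]_g$ and $\|v^2D_s^2h\|_{L^2}$ agree within a factor $3^{3/2}<6$.
  By \eqref{eq:chain} and \eqref{eq:sup},
  \[
    \|h'\|_{L^\infty}\le3\,[h]_g,\qquad
    \|h''\|_{L^2}\le6\,[h]_g+\frac32\|c''\|_{L^2}\,\frac{2[h]_g}{\ell}
    \le\frac{9\,\|c''\|_{L^2}}{\ell}\,[h]_g .
  \]
  This is the first inequality in \eqref{eq:compare}. Again by
  \eqref{eq:chain},
  \[
    [h]_g\le6\Big(\|h''\|_{L^2}
      +\frac32\|c''\|_{L^2}\,\frac{2\|h'\|_{L^\infty}}{\ell}\Big)
    \le24\,\|c''\|_{L^2}\,p_c(h),
  \]
  which is the second.

  The first inequality gives $p_c(h)\le\|h\|_{2,g}/(2r_c)$ for
  $g\in U_c$. Integrating in $t$, we get \eqref{eq:trap} as long as the
  path stays in $U_c$. If there were a first time $t$ with
  $p_c(C(t)-c)=1/2$, we would have $1/2\le\Len(C)/(2r_c)<1/2$. So the
  path never leaves $U_c$.
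\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:H2}]
  (i) Take $h=g$ in \eqref{eq:chain}. Since
  $v'=\langle g'',D_sg\rangle$, the vector $v^2D_s^2g$ is the component
  of $g''$ normal to $g'$. Hence
  \begin{equation}\label{eq:E}
    E(g)\le\int\frac{|g''|^2}{|g'|^3}\ud\theta,
    \qquad\text{with equality if $g$ has constant speed.}
  \end{equation}
  Let $c_0\in M$ be parametrized with constant speed. Suppose that a
  path from $c_0$ to $g$ has length $2r_{c_0}\delta$, with $\delta<1/2$.
  Then $p_{c_0}(g-c_0)\le\delta$ by \eqref{eq:trap}, so \eqref{eq:E}
  gives
  \[
    E(g)\le\frac{(1+\delta)^2}{(1-\delta)^3}\,E(c_0)\le e^{8\delta}E(c_0).
  \]
  Taking the infimum over paths, we obtain
  \begin{equation}\label{eq:logE}
    \log\frac{E(c_1)}{E(c_0)}\le
    \frac{72\,d(c_0,c_1)}{\sqrt\lambda\,\len(c_0)}
    \qquad\text{whenever}\quad
    d(c_0,c_1)<\frac{\sqrt\lambda\,\len(c_0)}{18}.
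  \end{equation}
  On the ball in the statement, lengths are at least $\ell/2$ by
  Lemma~\ref{lem:key}, and $E\le e\,E(c)$ by \eqref{eq:logE}. Any two
  points of the ball are at distance less than $\sqrt\lambda\,\ell/36$,
  so \eqref{eq:logE} applies to them in both orders. This gives the
  constant for $\log E$. The constant for $E$ follows, since $144e<400$.

  \medskip
  (ii) Take $c_k$, $C_k$ and $c$ as in Lemma~\ref{lem:chain}, with $c$
  non-constant. Then $\len(c_k)\to\len(c)>0$, so we can fix $k$ with
  $2^{1-k}<\sqrt\lambda\,\len(c_k)/18$. Compose all the curves and paths
  with one diffeomorphism, so that $c_k$ has constant speed. For each
  $i\ge k$, the concatenation of $C_k,\dots,C_i$ is shorter than
  $r_{c_k}$. By Lemma~\ref{lem:key},
  \[
    c_i\in U_{c_k}\qquad\text{and}\qquad
    p_{c_k}(c_{i+1}-c_i)\le\frac{2^{-i}}{2r_{c_k}} .
  \]
  Therefore $c_i$ converges to $c$ in $W^{2,2}$ as well as uniformly.
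  Since $U_{c_k}$ is closed, it contains $c$. So $c$ is a $W^{2,2}$
  immersion, and $E(c)<\infty$.

  \medskip
  (iii) Let $c\in W^{2,2}$ have constant speed. If $g_0,g_1\in U_c$, the
  segment between them lies in $U_c$. By \eqref{eq:compare}, its length
  is at most
  \[
    \|g_1-g_0\|_{L^\infty}+24\sqrt\lambda\,\|c''\|_{L^2}\,p_c(g_1-g_0),
  \]
  and this is bounded by a constant times $\|g_1-g_0\|_{W^{2,2}}$. Take
  any smooth $c_k\to c$ in $W^{2,2}$, for instance the partial sums of
  the Fourier series of $c$. They eventually lie in $U_c$, hence in $M$.
  The bound, applied to the pairs $(c_k,c_i)$ and $(c_k,c)$, shows that
  $c$ is approximable.
\end{proof}

\begin{Remark}[dependence of the constant]
  In \cite{MYS} the local Lipschitz constant of $E$ is described as
  depending on the length. The constant produced there also involves
  $E(c)$, as ours does, and this cannot be avoided. Let $c$ have length
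  $\ell$ and trace a circle centred at the origin $N$ times, so that
  $E(c)=4\pi^2N^2/\ell$. For $t>0$,
  \[
    d\big(c,(1+t)c\big)\le t\,\ell\sqrt{1+\lambda\ell E(c)},\qquad
    E(c)-E\big((1+t)c\big)=\frac{t}{1+t}\,E(c).
  \]
  So a Lipschitz constant near $c$ is at least
  $E(c)/\big(\ell\sqrt{1+\lambda\ell E(c)}\big)$, which is unbounded in
  $N$. For $\log E$, Theorem~\ref{thm:H2} gives a constant that depends
  only on $\ell$ and $\lambda$.
\end{Remark}

\begin{Remark}
  The paper \cite{MYS} also considers the metrics $\tilde H^j$, in which
  $|\avg(h)|^2$ replaces $\avg(|h|^2)$. Our proofs use only that this
  term lies between $|\avg(h)|^2$ and $\|h\|_{L^\infty}^2$ and is
  invariant under reparametrization, and under translation and dilation
  of $g$. So both theorems hold for $\tilde H^j$ with the same constants.
\end{Remark}

\end{document}
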